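\documentclass[10pt,a4paper]{article}
\usepackage[a4paper,hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\HS}{\mathrm{HS}}

\title{From Hartree to Vlasov-Poisson in trace norm:\\ a short proof by Hardy's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Saffirio's trace norm estimate between solutions of the Hartree equation and of the Vlasov-Poisson system, for Coulomb or gravitational interaction in three dimensions. The singularity is handled by the Leibniz rule and Hardy's inequality, without decomposing the potential. The rate and the Sobolev norms are those of the original theorem, and its commutator hypothesis at positive times is not needed.
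\end{abstract}

\section{Introduction}

This paper concerns the Vlasov-Poisson system on $\R^3\times\R^3$,
\begin{equation}\label{eq:VP}
\partial_t f+v\cdot\nabla_x f+E_f\cdot\nabla_v f=0,\qquad E_f=-\nabla V*\varrho_f,\qquad \varrho_f=\int f\,dv,
\end{equation}
as a semiclassical limit of mean-field quantum dynamics. Here $V(x)=\gamma/|x|$ with $|\gamma|\le1$. The interaction is repulsive for $\gamma>0$ and gravitational for $\gamma<0$.
\smallskip

{\it Fermionic mean-field regime.} A system of $N$ fermions is described by an operator $\omega_N$ on $L^2(\R^3)$ with $0\le\omega_N\le1$ and $\tr\omega_N=N$. With $\e=N^{-1/3}$, its mean-field evolution is the Hartree equation\footnote{In \cite{S} the kinetic operator is $-\e^2\Delta$, whose classical counterpart is $2v\cdot\nabla_x$. That convention reduces to ours by doubling $t$ and halving $\gamma$.}
\begin{equation}\label{eq:H}
i\e\,\partial_t\omega_{N,t}=\big[-\tfrac{\e^2}{2}\Delta+V*\varrho_t\,,\,\omega_{N,t}\big],\qquad \varrho_t(x)=N^{-1}\omega_{N,t}(x;x).
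\end{equation}
The two equations are compared through the Weyl quantization
\begin{equation}\label{eq:weyl}
\Op(f)(x;y)=N\int f\Big(\frac{x+y}{2},v\Big)e^{iv\cdot(x-y)/\e}\,dv .
\end{equation}
The Wigner transform of $\omega_N$ is the real function $W_N$ such that $\omega_N=\Op(W_N)$. It may change sign.
\smallskip

{\it State of the art.} Weak convergence from \eqref{eq:H} to \eqref{eq:VP} goes back to Lions and Paul \cite{LPa}. Trace norm estimates were obtained for smooth potentials in \cite{BPSS} and for mildly singular ones in \cite{S19}. Saffirio \cite[Theorem 1.1]{S} reached the Coulomb potential under the hypothesis that, for some $p>5$, the Weyl quantization $\wt\omega_{N,t}$ of the classical solution satisfies
\begin{equation}\label{eq:sc}
\sup_{t\le T}\sum_{i=1}^3\big\|\,|[x_i,\wt\omega_{N,t}]|(x;x)\big\|_{L^1\cap L^p}\le CN\e .
\end{equation}
That proof uses the Fefferman--de la Llave decomposition of $V$, a maximal function estimate from \cite{PRSS}, and an expansion of the error into seven terms.

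Lafleche and Saffirio \cite{LS} removed \eqref{eq:sc} for much smoother nonnegative data; see also their review \cite{LS2} and the magnetic extension \cite{CY}. They first bound the commutator with $V$ by Lebesgue norms of the same densities as in \eqref{eq:sc}. These are then controlled by a kinetic interpolation inequality, the Calder\'on--Vaillancourt theorem and weighted trace estimates. The proof below needs none of these steps, since the densities in \eqref{eq:sc} never appear in it.
\smallskip

{\it Notation, assumptions and main result.} As in \cite{S}, let
\[
\|f\|_{H^k_4}^2=\sum_{|\alpha|\le k}\|w\,\partial^\alpha f\|_{L^2(\R^6)}^2,\qquad w=(1+x^2+v^2)^2 .
\]
A real solution of \eqref{eq:VP} is called \emph{regular} on $[0,T]$ if it belongs to $C([0,T];H^6_4)$. We assume:
\begin{itemize}
\item[$i)$] $\sup_N\iint(1+|v|^m)\,|W_N|\,dx\,dv<\infty$ for some $m>6$;
\item[$ii)$] $\sup_N\|W_N\|_{H^6_4}<\infty$.
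\end{itemize}
By $i)$, $\omega_N$ has finite kinetic energy. Hence \eqref{eq:H} has a unique global solution of finite energy \cite{BDF,Ca}. Its potential $V*\varrho_t$ is bounded, and $\omega_{N,t}=\mathcal U(t;0)\,\omega_N\,\mathcal U(t;0)^*$, where $\mathcal U$ is the unitary propagator of $-\frac{\e^2}2\Delta+V*\varrho_t$.

\begin{theorem}\label{thm:main}
Let $0\le\omega_N\le1$ and $\tr\omega_N=N$, with Wigner transforms satisfying $i)$ and $ii)$. Let $\omega_{N,t}$ solve \eqref{eq:H} with datum $\omega_N$. Let $\wt W_{N,t}$ be the regular solution of \eqref{eq:VP} on $[0,T]$ with datum $W_N$, and set $\wt\omega_{N,t}=\Op(\wt W_{N,t})$. Then
\[
K_t:=1+\sup_N\sup_{s\le t}\|\wt W_{N,s}\|_{H^2_4}
\]
is finite for all $t\in[0,T]$, and
\begin{equation}\label{eq:main}
\tr|\omega_{N,t}-\wt\omega_{N,t}|\le C_t\,N\e\Big[1+\sum_{k=1}^4\e^k\|W_N\|_{H^{k+2}_4}\Big],\qquad C_t=CK_t\,e^{CtK_t},
\end{equation}
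where $C$ is a universal constant.
\end{theorem}

\noindent Some remarks relate this statement to \cite[Theorem 1.1]{S}.
\begin{itemize}
\item Our assumptions are contained in hypotheses $i)$ and $iii)$ of \cite{S}. We read the moment bound there as uniform in $N$, as is needed for the constants to be independent of $N$. Hypothesis $ii)$ of \cite{S} and the bound \eqref{eq:sc} are not used.
\item The existence of the regular solution is a standing assumption in \cite{S}. Proposition \ref{prop:classical} shows that it is automatic if $W_N\ge0$, and otherwise for all but finitely many $N$.
\item For $t\le c/K_0$ one has $K_t\le2K_0$ by \eqref{eq:tame}, so $C_t$ depends only on $t$ and $\sup_N\|W_N\|_{H^2_4}$. For later times $K_t$ is bounded by the classical theory, through which the constants in the assumptions enter. The same dependence is implicit in \cite{S}: the constant in Proposition 2.5 there involves $\|\wt W_{N,t}\|_{H^2_4}$, as well as $\|\nabla^2\wt\varrho_t\|_{L^\infty}$.
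\end{itemize}

{\it Strategy.} The main task is to bound $\tr|[r^{-1},\wt\omega_{N,t}]|$ by $CN\e$, where $r(x)=|x-a|$, uniformly in $a\in\R^3$. We write $\wt\omega_{N,t}=SR$ as a product of two Hilbert-Schmidt operators and use the identity
\begin{equation}\label{eq:leibniz}
[r^{-1},SR]=\big([r^{-1},S]\,r\big)\big(r^{-1}R\big)+\big(S\,r^{-1}\big)\big(r\,[r^{-1},R]\big).
\end{equation}
The force has a singularity $r^{-2}$, which is not locally square integrable. In \eqref{eq:leibniz} it is shared between two factors, each carrying only $r^{-1}$. Hilbert-Schmidt norms can be estimated through pointwise bounds on kernels, and Hardy's inequality absorbs $r^{-1}$. The remaining error term is an average of one double commutator multiplied by unitaries, so it is estimated in a single step.

Several ingredients come from earlier work. The Duhamel comparison and the choice of $S$ are from \cite{BPSS}. The reduction to a single Coulomb centre is as in \cite{LS}. Applying a Sobolev-type inequality to a kernel at fixed $x-y$ is an idea of \cite[Lemma 2.1]{CLS}, where it gives a Hilbert-Schmidt commutator bound. Expanding a potential in plane waves to estimate trace norms is standard; see \cite{BPS}. Factorization of commutators, combined with Schur multipliers, also underlies the Schatten bounds of \cite{Fr} for exponents $p>1$. To our knowledge, the use of \eqref{eq:leibniz} to obtain the trace norm bound is new.
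\smallskip

{\it Plan of the paper.} Section \ref{sec:aux} contains the operator estimates and Section \ref{sec:proof} the proof of Theorem \ref{thm:main}. Section \ref{sec:classical} is purely classical. It supplies the propagation of regularity that \cite{S} takes from the literature, including the case of sign-changing data.

\section{Auxiliary Lemmas and Propositions}\label{sec:aux}

In Sections \ref{sec:aux} and \ref{sec:proof}, $C$ denotes a universal constant. For $f\in H^6_4$ we set
\[
\Lambda(f)=\sum_{k=0}^4\e^k\|f\|_{H^{k+2}_4}.
\]
The norm $\|A\|_\HS$ is the $L^2$ norm of the kernel of $A$, which may be vector valued. Recall that $\tr|AB|\le\|A\|_\HS\|B\|_\HS$. Integrals of operators converge in Hilbert-Schmidt norm; the triangle inequality for their trace norm follows by pairing with finite rank operators.

Plancherel's theorem and integration by parts in \eqref{eq:weyl} give
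\begin{equation}\label{eq:rules}
\begin{gathered}
\|\Op(f)\|_\HS=(2\pi)^{3/2}\sqrt N\,\|f\|_{L^2},\\
[x,\Op(f)]=i\e\Op(\nabla_vf),\qquad[\nabla,\Op(f)]=\Op(\nabla_xf),\\
x\Op(f)=\Op\big((x+\tfrac{i\e}2\nabla_v)f\big),\qquad -i\e\nabla\Op(f)=\Op\big((v-\tfrac{i\e}2\nabla_x)f\big).
\end{gathered}
\end{equation}
Write $\varrho_f(x)=\int\widehat\varrho_f(\xi)e^{i\xi\cdot x}d\xi$ and $U_f=V*\varrho_f$, so that $\widehat U_f=4\pi\gamma|\xi|^{-2}\widehat\varrho_f$. By the Cauchy-Schwarz inequality, $\|\varrho_f\|_{L^1}\le C\|f\|_{H^0_4}$ and $\|\varrho_f\|_{H^k}\le C\|f\|_{H^k_4}$. Therefore
\begin{equation}\label{eq:rho}
\|\varrho_f\|_{L^1}+\|\widehat\varrho_f\|_{L^1}+\|U_f\|_{W^{2,\infty}}\le C\|f\|_{H^2_4}.
\end{equation}

We begin with the comparison of the two dynamics. Let $B(f)$ be the operator with kernel
\[
B(f)(x;y)=\Big[U_f(x)-U_f(y)-\nabla U_f\Big(\frac{x+y}2\Big)\cdot(x-y)\Big]\Op(f)(x;y).
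\]

\begin{lemma}\label{lem:duhamel}
In the setting of Theorem \ref{thm:main}, write $f_t=\wt W_{N,t}$ and $\wt\varrho_t=\varrho_{f_t}$. Then
\[
\tr|\omega_{N,t}-\wt\omega_{N,t}|\le\frac1\e\int_0^t\Big(\|\varrho_s-\wt\varrho_s\|_{L^1}\sup_{a\in\R^3}\tr\big|[\,|x-a|^{-1},\wt\omega_{N,s}]\big|+\tr|B(f_s)|\Big)ds .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:weyl} and \eqref{eq:rules}, the quantization of \eqref{eq:VP} is
\[
i\e\,\partial_t\wt\omega_{N,t}=\big[-\tfrac{\e^2}2\Delta+V*\varrho_t,\wt\omega_{N,t}\big]-F_t,\qquad F_t=[V*(\varrho_t-\wt\varrho_t),\wt\omega_{N,t}]+B(f_t).
\]
For the kernels, this is a Schr\"odinger equation in $L^2(\R^6)$ with a bounded potential. Since $\wt\omega_{N,0}=\omega_N$, Duhamel's formula gives
\[
\omega_{N,t}-\wt\omega_{N,t}=\frac1{i\e}\int_0^t\mathcal U(t;s)\,F_s\,\mathcal U(t;s)^*\,ds .
\]
Take the trace norm and write $V*(\varrho_s-\wt\varrho_s)=\gamma\int(\varrho_s-\wt\varrho_s)(a)\,|x-a|^{-1}da$.
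\end{proof}

The next lemma factors $\Op(f)$ into Hilbert-Schmidt operators. Define
\[
S=(1-\e^2\Delta)^{-1}(1+x^2)^{-1},\qquad L=\big(1+(x+\tfrac{i\e}2\nabla_v)^2\big)\big(1+(v-\tfrac{i\e}2\nabla_x)^2\big).
\]

\begin{lemma}\label{lem:factor}
For $f\in H^4_4$ we have $\Op(f)=S\Op(Lf)$. Moreover,
\begin{gather}
\|S\|_\HS+\|[\nabla,S]\|_\HS+\e^{-1}\|[\nabla,[x,S]]\|_\HS\le C\sqrt N,\label{eq:S}\\
\|Lf\|_{H^j}\le C\sum_{k=0}^4\e^k\|f\|_{H^{k+j}_4}\qquad(j=0,1,2).\label{eq:L}
\end{gather}
In particular,
\begin{equation}\label{eq:trace}
\tr|\Op(f)|\le CN\|Lf\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:rules}, $(1+x^2)(1-\e^2\Delta)\Op(f)=\Op(Lf)$, which is the factorization. The kernel of $S$ is
\[
S(x;y)=\e^{-3}\,Y\Big(\frac{x-y}\e\Big)\frac1{1+y^2},\qquad Y(u)=\frac{e^{-|u|}}{4\pi|u|}.
\]
The commutator with $x$ multiplies a kernel by $x-y$. The commutator with $\nabla$ applies $\nabla_x+\nabla_y$, which acts only on $(1+y^2)^{-1}$. Since $Y,\,uY\in L^2(\R^3)$ and $(1+y^2)^{-1}\in H^1(\R^3)$, we obtain \eqref{eq:S}.

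Next, $L=\sum_{|\alpha|\le4}\e^{|\alpha|}P_\alpha\partial^\alpha$, where the $P_\alpha$ are polynomials of degree at most four with coefficients bounded uniformly in $\e\le1$. This gives \eqref{eq:L}. Finally, $\tr|\Op(f)|\le\|S\|_\HS\|\Op(Lf)\|_\HS$ gives \eqref{eq:trace}.
\end{proof}

We shall also use the mollification $f^\delta=f*G_\delta$, where $G_\delta(z)=\pi^{-3}\delta^{-6}e^{-|z|^2/\delta^2}$ on $\R^6$ and $0<\delta\le1$. Since $G_\delta$ is even and $w(z)\le Cw(z-z')w(z')$, Young's inequality and Taylor's formula give
\begin{equation}\label{eq:moll}
\|f^\delta\|_{H^{k+j}_4}\le C\delta^{-j}\|f\|_{H^k_4},\qquad\|f-f^\delta\|_{H^k_4}\le C\delta^2\|f\|_{H^{k+2}_4}.
\end{equation}

The following lemma is the heart of the proof. Its first bound already yields the rate $N\e$. The second one serves only to keep the higher Sobolev norms out of $C_t$.

\begin{lemma}\label{lem:comm}
Let $f\in H^6_4$ be real, $a\in\R^3$ and $r(x)=|x-a|$. Then
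\begin{align}
\tr\big|[r^{-1},\Op(f)]\big|&\le CN\e\,\Lambda(f),\label{eq:comm1}\\
\tr\big|[r^{-1},\Op(f)]\big|&\le CN\e\,\big(\|f\|_{H^2_4}+\e\Lambda(f)\big).\label{eq:comm2}
\end{align}
\end{lemma}

\begin{proof}
Hardy's inequality states that $\|\,|x-b|^{-1}\varphi\|_{L^2}\le2\|\nabla\varphi\|_{L^2}$ for all $\varphi\in H^1(\R^3)$ and $b\in\R^3$. Given a Hilbert-Schmidt operator $A$, apply it to $\varphi(x)=A(x;x-u)$, whose gradient is $[\nabla,A](x;x-u)$. Taking $b=a$ or $b=a+u$, squaring and integrating in $u$, we get
\begin{equation}\label{eq:hardy}
\|r^{-1}A\|_\HS\le2\|[\nabla,A]\|_\HS,\qquad\|A\,r^{-1}\|_\HS\le2\|[\nabla,A]\|_\HS .
\end{equation}

Put $R=\Op(Lf)$, so that $\Op(f)=SR$. Multiply the identity
\[
\frac1{r(x)}-\frac1{r(y)}=\frac{r(u)-r(x)}{r(x)}\cdot\frac1{r(u)}+\frac1{r(u)}\cdot\frac{r(y)-r(u)}{r(y)}
\]
by $S(x;u)R(u;y)$ and integrate in $u$. This is \eqref{eq:leibniz} at the level of kernels. Now $|r(u)-r(x)|\le|x-u|$ and $|r(y)-r(u)|\le|u-y|$. Hence, using \eqref{eq:hardy} on all four factors,
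\begin{align*}
\tr\big|[r^{-1},SR]\big|&\le\|r^{-1}[x,S]\|_\HS\,\|r^{-1}R\|_\HS+\|S\,r^{-1}\|_\HS\,\|[x,R]\,r^{-1}\|_\HS\\
&\le4\|[\nabla,[x,S]]\|_\HS\,\|[\nabla,R]\|_\HS+4\|[\nabla,S]\|_\HS\,\|[\nabla,[x,R]]\|_\HS\\
&\le CN\e\,\big(\|\nabla_xLf\|_{L^2}+\|\nabla_x\nabla_vLf\|_{L^2}\big),
\end{align*}
where the last line follows from \eqref{eq:S} and \eqref{eq:rules}. Together with \eqref{eq:L}, this proves \eqref{eq:comm1}.

For \eqref{eq:comm2}, split $f=f^\e+h$. By \eqref{eq:moll} we have $\Lambda(f^\e)\le C\|f\|_{H^2_4}$, so we can use \eqref{eq:comm1} for $f^\e$. Since $\Op(h)$ is self-adjoint, \eqref{eq:hardy}, \eqref{eq:S}, \eqref{eq:L} and \eqref{eq:moll} give
\[
\tr\big|[r^{-1},\Op(h)]\big|\le2\|r^{-1}S\|_\HS\|\Op(Lh)\|_\HS\le CN\|Lh\|_{L^2}\le CN\e^2\Lambda(f).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:error}
For $f\in H^6_4$ we have $\tr|B(f)|\le CN\e^2\|f\|_{H^2_4}\,\Lambda(f)$.
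\end{proposition}

\begin{proof}
Let $\kappa(s)=\operatorname{sgn}(s)(\frac12-|s|)$. By Taylor's formula at the midpoint, the bracket in the definition of $B(f)$ equals
\[
\sum_{i,j=1}^3(x_i-y_i)(x_j-y_j)\int_{-1/2}^{1/2}\kappa(s)\,\partial_i\partial_jU_f\big((\tfrac12+s)x+(\tfrac12-s)y\big)\,ds .
\]
Inserting the Fourier representation of $\partial_i\partial_jU_f$, we find
\[
B(f)=-4\pi\gamma\sum_{i,j}\int_{-1/2}^{1/2}\!ds\,\kappa(s)\int d\xi\,\frac{\xi_i\xi_j}{|\xi|^2}\,\widehat\varrho_f(\xi)\;e^{i(\frac12+s)\xi\cdot x}\,[x_i,[x_j,\Op(f)]]\,e^{i(\frac12-s)\xi\cdot x}.
\]
The exponentials are unitary multiplication operators, and the double commutator equals $-\e^2\Op(\partial_{v_i}\partial_{v_j}f)$. Thus
\[
\tr|B(f)|\le C\e^2\|\widehat\varrho_f\|_{L^1}\sum_{i,j}\tr|\Op(\partial_{v_i}\partial_{v_j}f)|,
\]
and the claim follows from \eqref{eq:rho}, \eqref{eq:trace} and \eqref{eq:L}.
\end{proof}

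The last ingredient concerns \eqref{eq:VP} alone and is proved in Section \ref{sec:classical}.

\begin{proposition}\label{prop:classical}
{\rm(a)} Every regular solution of \eqref{eq:VP} satisfies
\[
\|f_t\|_{H^k_4}\le\|f_0\|_{H^k_4}\exp\Big(C\int_0^t\big(1+\|f_s\|_{H^2_4}\big)ds\Big),\qquad2\le k\le6 .
\]
{\rm(b)} Assume $\omega_N\ge0$, $i)$ and $ii)$, and let $T>0$. There is $N_0$ such that, for $N\ge N_0$, the regular solution with datum $W_N$ exists on $[0,T]$ and is bounded in $H^2_4$ uniformly in $N$ and $t$. If all $W_N$ are nonnegative, one can take $N_0=1$.
\end{proposition}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Proposition \ref{prop:classical}(b) gives $K_T<\infty$, since each of the finitely many solutions with $N<N_0$ is regular by hypothesis. Fix $t\le T$ and write
\[
K=K_t,\qquad f_s=\wt W_{N,s},\qquad d(s)=N^{-1}\tr|\omega_{N,s}-\wt\omega_{N,s}| .
\]
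By \eqref{eq:trace} and \eqref{eq:L}, the function $d$ is continuous.

For bounded $\varphi(x)$ we have $\tr(\varphi\Op(f))=N\int\varphi\,\varrho_f$. This is clear for Schwartz functions $f$, and it extends to $H^4_4$ by \eqref{eq:trace} and \eqref{eq:L}. By duality, $\|\varrho_s-\wt\varrho_s\|_{L^1}\le d(s)$. Also $\|\varrho_s-\wt\varrho_s\|_{L^1}\le CK$ for $s\le t$, by \eqref{eq:rho} and $\|\varrho_s\|_{L^1}=1$.

Insert \eqref{eq:comm2} and Proposition \ref{prop:error} into Lemma \ref{lem:duhamel}. For $\tau\le t$ we get
\begin{align*}
d(\tau)&\le C\int_0^\tau\Big(\|\varrho_s-\wt\varrho_s\|_{L^1}\big(K+\e\Lambda(f_s)\big)+\e K\Lambda(f_s)\Big)ds\\
&\le CK\int_0^\tau\big(d(s)+\e\Lambda(f_s)\big)\,ds .
\end{align*}
By Proposition \ref{prop:classical}(a), $\Lambda(f_s)\le e^{CKs}\Lambda(W_N)$. Gr\"onwall's lemma now gives
\[
d(t)\le Ce^{CKt}\,\e\,\Lambda(W_N).
\]
Since $\Lambda(W_N)\le K\big[1+\sum_{k=1}^4\e^k\|W_N\|_{H^{k+2}_4}\big]$, this is \eqref{eq:main}.\qed

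\section{Regular solutions of the Vlasov-Poisson system}\label{sec:classical}

We prove Proposition \ref{prop:classical} by standard arguments; compare \cite{LP,Rein} and the appendices of \cite{S19,LS}. We abbreviate $\|h\|_k=\|h\|_{H^k_4}$ and $D_f=\partial_t+v\cdot\nabla_x+E_f\cdot\nabla_v$. Differential inequalities are understood in integrated form and are justified by the usual regularization.
\smallskip

{\it Energy estimate.} The transport field is divergence free, and $|D_fw|\le C(1+|E_f|)w$. Commuting $\partial^\alpha$ with $D_f$ produces derivatives of $h$ of order $|\alpha|$ and terms $\partial^\beta E_f\cdot\nabla_v\partial^{\alpha-\beta}h$ with $\beta\ne0$. For $|\beta|\ge2$ we estimate the latter by
\begin{equation}\label{eq:product}
\|\phi(x)\psi(x,v)\|_{L^2(\R^6)}\le C\|\phi\|_{L^4(\R^3)}\|\psi\|_{H^1(\R^6)},
\end{equation}
which follows from the H\"older and Sobolev inequalities in $x$. Thus, for $2\le k\le6$,
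\begin{equation}\label{eq:energy}
\frac d{dt}\|h\|_k\le C\big(1+\|E_f\|_{W^{1,\infty}}\big)\|h\|_k+C\sum_{j=2}^k\|\nabla^jE_f\|_{L^4}\|h\|_{k+2-j}+\|D_fh\|_k .
\end{equation}
Here $\|E_f\|_{W^{1,\infty}}\le C\|f\|_2$ by \eqref{eq:rho}, and $\|\nabla^jE_f\|_{L^4}\le C\|\varrho_f\|_{H^j}\le C\|f\|_j$. Since $\|f\|_k$ is equivalent to $\|wf\|_{H^k}$, interpolation gives $\|f\|_j\|f\|_{k+2-j}\le C\|f\|_2\|f\|_k$. Taking $h=f$, we obtain
\begin{equation}\label{eq:tame}
\frac d{dt}\|f\|_k\le C(1+\|f\|_2)\|f\|_k ,
\end{equation}
which proves (a).

If $f$ and $g$ are regular solutions, then $h=f-g$ satisfies $D_fh=-E_h\cdot\nabla_vg$. By \eqref{eq:product} and the same bounds on the field, $\|E_h\cdot\nabla_vg\|_2\le C\|h\|_2\|g\|_3$. Hence \eqref{eq:energy} yields
\begin{equation}\label{eq:stab}
\frac d{dt}\|h\|_2\le C\big(1+\|g\|_3+\|h\|_2\big)\|h\|_2 .
\end{equation}
By the usual iteration, these estimates give a unique local regular solution for every real datum in $H^6_4$. By \eqref{eq:tame}, it continues as long as $\|f\|_2$ stays bounded.
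\smallskip

{\it Nonnegative data.} Let $g$ be a regular solution with
\[
g_0\ge0,\qquad\|g_0\|_6+\iint(1+|v|^m)\,g_0\le M,\qquad m>6 .
\]
We work on its interval of existence within $[0,T]$, and constants may now depend on $M$, $m$ and $T$. By Sobolev's inequality, $|g_0|+|\nabla g_0|\le C/w$.

We use the moment estimate of Lions and Perthame \cite[Theorem 1]{LP}, valid for either sign of $\gamma$, in the following form. For nonnegative data with a finite velocity moment of order $m>6$, the field is bounded on $[0,T]\times\R^3$ in terms of $T$, $m$, that moment and $\|g_0\|_{L^1\cap L^\infty}$. Thus $\|E_g\|_{L^\infty}\le C$.

Integrating along characteristics, we get $|g|\le C/w$, and so $\|\varrho_g\|_{L^1\cap L^\infty}\le C$. In the same way, $Z=e+\|w\nabla g\|_{L^\infty}$ satisfies
\[
Z'\le C(1+\|\nabla E_g\|_{L^\infty})Z,\qquad|\nabla\varrho_g(x)|\le CZ\,(1+|x|)^{-1}.
\]
The classical logarithmic estimate (see \cite{Rein})
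\[
\|\nabla E_g\|_{L^\infty}\le C\big(1+\|\varrho_g\|_{L^1\cap L^\infty}\big)\log\big(e+\|\nabla\varrho_g\|_{L^\infty}\big)
\]
then gives $Z'\le CZ\log Z$. Hence $Z$ and $\|\nabla E_g\|_{L^\infty}$ are bounded. By elliptic regularity, $\|\nabla^2E_g\|_{L^4}\le C\|\nabla\varrho_g\|_{L^4}\le C$. Now \eqref{eq:energy} with $k=2$ is a linear inequality, so $\|g\|_2\le C$. Consequently $g$ exists on $[0,T]$, and $\|g\|_6\le C$ by (a). This proves (b) for $W_N\ge0$.
\smallskip

{\it Sign-changing data.} Take $g_0=W_N*G_{\sqrt\e}$, the Husimi transform of $\omega_N$. Its values are positive multiples of expectations of $\omega_N$ in coherent states, so $g_0\ge0$ (see \cite{LPa}). By $i)$, $ii)$ and \eqref{eq:moll}, the previous step applies with $M$ independent of $N$, and $\|W_N-g_0\|_2\le C\e$.

Let $f$ be the regular solution with datum $W_N$. As long as $\|f-g\|_2\le1$, inequality \eqref{eq:stab} gives $\|f-g\|_2\le C\e$. Choose $N_0$ so that $C\e\le1/2$ for $N\ge N_0$. For such $N$, a continuity argument shows that $f$ exists on $[0,T]$, with $\|f\|_2\le\|g\|_2+1\le C$. This proves (b).\qed

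\end{document}
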